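\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pA}{\mathsf{A}}
\newcommand{\pB}{\mathsf{B}}
\newcommand{\pD}{\mathsf{D}}
\newcommand{\pG}{\mathsf{G}}
\newcommand{\pH}{\mathsf{H}}
\newcommand{\pQ}{\mathsf{Q}}
\newcommand{\pU}{\mathsf{U}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}
\newcommand{\pd}{\mathsf{d}}
\newcommand{\pg}{\mathsf{g}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\pq}{\mathsf{q}}
\newcommand{\pu}{\mathsf{u}}
\newcommand{\cM}{\mathcal{M}}
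\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\DG}{Diag}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ldeg}{ldeg}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sr}{sr}

\begin{document}

\title[Spectral Factorization with Symmetry in Any Size]{Generalized Spectral Factorization with Symmetry for Matrices of Any Size and Symmetric Quasi-Tight Framelets with the Fewest Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diao, Han and Lu determined when a $2\times2$ Hermitian matrix of Laurent polynomials with symmetry equals $\pU\DG(1,-1)\pU^\star$ for a $2\times 2$ factor $\pU$ with compatible symmetry. We solve this problem for matrices of any size and rank, for any number of columns and any signs, for any prescribed compatible symmetry pattern, and for both real and complex coefficients. Apart from one determinant condition in the real case, the only obstructions are inequalities between numbers of positive and negative eigenvalues on the unit circle and the real axis. We also prove sharp bounds on the length of the factor, and characterize the factorizations whose size equals the rank over any subfield of $\C$ closed under conjugation. As an application, we find the minimum number of symmetric generators of a quasi-tight framelet for every dilation factor $M$. With a suitable moment correcting filter, $M+1$ generators always suffice for the highest order of vanishing moments.
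\end{abstract}

\maketitle

\section{Introduction and Main Results}

The high-pass filters of a tight or quasi-tight framelet come from factorizing a Hermitian matrix of Laurent polynomials \cite{chs02,dhrs03,dh20}. The size of the matrix is the dilation factor. Each column of the factor gives a generator, whose symmetry and support are governed by those of the column. One therefore wants a factor with symmetry, few columns and short entries.

\subsection{Main results on generalized matrix spectral factorization}

Unless stated otherwise, $\F$ is $\R$ or $\C$. Put $R:=\F[z,z^{-1}]$, $K:=\F(z)$ and $\T:=\{z\in\C:|z|=1\}$. For a matrix $\pU$ over $K$, let $\overline{\pU}$ be obtained by conjugating the coefficients, and let $\pU^\star(z):=\overline{\pU}(z^{-1})^{\mathsf T}$. For a Laurent polynomial $\pu\ne0$, let $\deg\pu$ and $\ldeg\pu$ be its highest and lowest exponents, and $\len\pu:=\deg\pu-\ldeg\pu$. We set $\deg0=\len0=-\infty$ and $\ldeg0=\infty$. The length of a matrix is the largest length of an entry.

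A \emph{symmetry type} is a monomial $\tau=\pm z^c$ with $c\in\Z$. An element $\pu\in K$ \emph{has symmetry}, of type $\tau$, if $\pu(z)=\tau(z)\pu(z^{-1})$. For a tuple $\alpha=(\alpha_1,\dots,\alpha_n)$ of types, write $\pD_\alpha:=\DG(\alpha_1,\dots,\alpha_n)$. An $n\times m$ matrix $\pU$ \emph{has type} $(\alpha,\beta)$ if each $\pU_{j,k}$ has type $\alpha_j/\beta_k$, that is,
\begin{equation}\label{type}
\pU(z)=\pD_\alpha(z)\pU(z^{-1})\pD_\beta(z)^{-1}.
\end{equation}
This is the \emph{compatible symmetry} of \cite{dhl,hz10}. Given an $n\times n$ matrix $\pA=\pA^\star$ over $R$ of type $(\alpha,\alpha)$, we look for an $n\times m$ matrix $\pU$ over $R$ of type $(\alpha,\beta)$ with
\begin{equation}\label{fac}
\pA=\pU J\pU^\star,\qquad J=\DG(\eps_1,\dots,\eps_m),\quad \eps_k\in\{\pm1\}.
\end{equation}
Let $m_+$ and $m_-$ be the numbers of positive and negative $\eps_k$.

For $n=m=2$, the case $J=I_2$ was settled by Han and Mo \cite{hm04} and Han \cite{han13}. The case $J=\DG(1,-1)$ is the main theorem of Diao, Han and Lu \cite[Theorem~1.1]{dhl}. Their conditions involve $\det\pA$ and the greatest common divisor of the entries. Without symmetry, Diao and Han \cite{dh20} treated nonsingular matrices of all sizes. With symmetry, we know of no general criterion beyond the $2\times2$ case.

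For a constant Hermitian matrix or form $X$, let $\nu_+(X)$ and $\nu_-(X)$ be its numbers of positive and negative eigenvalues. Write $X\preceq Y$ if $\nu_+(X)\le\nu_+(Y)$ and $\nu_-(X)\le\nu_-(Y)$. The sizes of $X$ and $Y$ may differ and may be zero. The matrix $\pA(z)$ is Hermitian for $z\in\T$. Because of the symmetry,
\[
\pH(x):=\pA(x)\pD_\alpha(x)
\]
is Hermitian for real $x\neq0$ (Lemma~\ref{lem:nec}). Define
\begin{gather*}
\mu_\pm(\T):=\max_{z\in\T}\nu_\pm(\pA(z)),\\
\mu_\pm(\R_{>0}):=\max_{x>0}\nu_\pm(\pH(x)),\qquad
\mu_\pm(\R_{<0}):=\max_{x<0}\nu_\pm(\pH(x)),
\end{gather*}
and put $\mu:=\mu_++\mu_-$ for each of the three sets.

\begin{theorem}\label{thm:main}
Let $\pA=\pA^\star$ be an $n\times n$ matrix over $R$ of type $(\alpha,\alpha)$ and of rank $r\ge1$ over $K$, and let $J$ be given. There exist $\beta$ and a matrix $\pU$ over $R$ of type $(\alpha,\beta)$ satisfying \eqref{fac} if and only if
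\begin{enumerate}
\item[(1)] $m_+\ge\mu_+(\T)$ and $m_-\ge\mu_-(\T)$;
\item[(2)] $m\ge\mu(\R_{>0})$ and $m\ge\mu(\R_{<0})$;
\item[(3)] if $\F=\R$ and $m=r$, then some nonzero principal $r\times r$ minor of $\pA$ equals $\pm\pd\pd^\star$ for a real Laurent polynomial $\pd$ with symmetry.
\end{enumerate}
In this case one can choose $\pU$ with $\len\pU\le\len\pA$. If $J=\pm I_m$, one can choose $\pU$ with $\len\pU\le\lceil\frac12\len\pA\rceil$.
\end{theorem}

Thus the least number of columns of a complex factor is
\begin{equation}\label{min}
\max\{\mu(\T),\mu(\R_{>0}),\mu(\R_{<0})\}\le 2r.
\end{equation}
For real $\pA$, a real factor needs the same number, except that it needs $r+1$ when \eqref{min} equals $r$ and the minor condition fails. Item (1) alone is the criterion of \cite{dh20} for factors without symmetry. The bound $2r$ and both length bounds are sharp (Section~\ref{sec:ex}).

The symmetry of every column can also be prescribed.

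\begin{theorem}\label{thm:types}
Let $\pA$ and $J$ be as in Theorem~\ref{thm:main}, and let $\beta=(\beta_1,\dots,\beta_m)$ be given. A matrix $\pU$ over $R$ of type $(\alpha,\beta)$ satisfying \eqref{fac} exists if and only if items (1) and (3) of Theorem~\ref{thm:main} hold and
\begin{enumerate}
\item[(2a)] $\pH(x)\preceq J\pD_\beta(x)$ for all real $x\ne0$;
\item[(2b)] $\big(\pA_{j,k}(\zeta)\big)_{\alpha_j(\zeta)=\alpha_k(\zeta)=\eta}\preceq\DG(\eps_k:\beta_k(\zeta)=\eta)$ for all $\zeta,\eta\in\{\pm1\}$.
\end{enumerate}
\end{theorem}

The $2\times2$ problem has also been studied over number fields \cite{lu,mz12}. Theorem~\ref{thm:field} below settles the case $m=r$, for every $n$, over any subfield of $\C$ closed under conjugation.

\subsection{Application to symmetric quasi-tight framelets}

Fix a dilation factor $M\ge2$ and put $\omega:=e^{2\pi i/M}$. Let $\pa\in R$ have type $z^c$, let $\Theta=\Theta^\star\in R$ have type $1$, and assume both are nonzero. Define
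\[
\cM_{j,k}(z):=\delta_{j,k}\Theta(\omega^jz)-\Theta(z^M)\pa(\omega^jz)\pa^\star(\omega^kz),\qquad 0\le j,k<M.
\]
High-pass filters $\pb_1,\dots,\pb_s\in R$ with signs $\eps_1,\dots,\eps_s$ form a \emph{quasi-tight framelet filter bank} for $(\pa,\Theta)$ if
\begin{equation}\label{bank}
\cM_{j,k}(z)=\sum_{\ell=1}^s\eps_\ell\,\pb_\ell(\omega^jz)\pb_\ell^\star(\omega^kz),\qquad 0\le j,k<M.
\end{equation}
The filter bank is \emph{tight} if all $\eps_\ell=1$. It has $n_b$ \emph{vanishing moments} if $(1-z)^{n_b}$ divides every $\pb_\ell$. We call it \emph{symmetric} if every $\pb_\ell$ has a type $\pm z^{c_\ell}$ with $c_\ell\equiv c\pmod M$. This congruence expresses compatibility, and all minimality statements below refer to filter banks satisfying it. It is automatic for $M=2$ and two nonzero high-pass filters \cite[Theorem~4.2]{dhl}.

Let $\sr(\pa)$ be the largest $k$ for which $(1+z+\dots+z^{M-1})^k$ divides $\pa$. We assume
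\begin{equation}\label{nb}
1\le n_b\le\sr(\pa)\qquad\text{and}\qquad(1-z)^{2n_b}\mid\cM_{0,0}.
\end{equation}
For each pair $0\le\gamma\le\gamma'<M$ with $\gamma+\gamma'\equiv c-n_b\pmod M$, take $z^\gamma$ if $\gamma=\gamma'$, and take both polynomials $(z^\gamma\pm z^{\gamma'})/\sqrt2$ otherwise. This gives polynomials $\pp_1,\dots,\pp_M$. Each $\pq_k:=(1-z)^{n_b}\pp_k$ has type $z^c/\alpha_k(z^M)$ for some type $\alpha_k$. Define $\cN$ by
\begin{equation}\label{defN}
\cM(z)=\pQ(z)\cN(z^M)\pQ^\star(z),\qquad \pQ(z):=\big(\pq_k(\omega^jz)\big)_{j,k}.
\end{equation}
By Lemma~\ref{lem:poly}, $\cN$ is a Hermitian matrix over $R$ of type $(\alpha,\alpha)$.

\begin{theorem}\label{thm:qtf}
Consider symmetric quasi-tight framelet filter banks for $(\pa,\Theta)$ with coefficients in $\F$ and with $n_b$ vanishing moments, where \eqref{nb} holds.
\begin{enumerate}
\item[(i)] Such a filter bank with signs $\eps_1,\dots,\eps_s$ exists if and only if $\pA=\cN$ and $J=\DG(\eps_1,\dots,\eps_s)$ satisfy items (1)--(3) of Theorem~\ref{thm:main}. In particular, $2M$ high-pass filters always suffice.
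\item[(ii)] Suppose $\Theta=\theta\theta^\star$ for some $\theta\in R$ with symmetry, for instance $\Theta=1$. The minimum number of high-pass filters is
\[
\begin{cases}
M-1,&\text{if }\det\cM=0,\\
M,&\text{if }\det\cM(z)=\pm\pd(z^M)\pd^\star(z^M)\text{ for some }0\ne\pd\in R\text{ with symmetry},\\
M+1,&\text{otherwise.}
\end{cases}
\]
It is attained by a tight filter bank if and only if $\det\cM\ge0$ on $\T$.
\item[(iii)] For every $\pa$ of type $z^c$ with $\pa(1)=1$ and $\sr(\pa)\ge1$, there is a real $\Theta$ as in (ii) with $\Theta(1)=1$ such that \eqref{nb} holds with $n_b=\sr(\pa)$.
\end{enumerate}
\end{theorem}

Suppose that $\pa(1)=\Theta(1)=1$ and that the refinable function given by $\widehat\phi(\xi)=\prod_{j\ge1}\pa(e^{-iM^{-j}\xi})$ lies in $L_2(\R)$. By the oblique extension principle \cite{chs02,dh04,dhrs03,dh20}, the functions defined by $\widehat{\psi^\ell}(M\xi)=\pb_\ell(e^{-i\xi})\widehat\phi(\xi)$ generate a quasi-tight framelet. So every such $\phi$ with $\sr(\pa)\ge1$ yields one with at most $M+1$ symmetric or antisymmetric generators and $\sr(\pa)$ vanishing moments. The off-diagonal entries of \eqref{bank} show that this order cannot be exceeded.

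Several tight cases were known. For $M=2$, see \cite{han13,hm04,pet03} for two generators and \cite{ch00,han14,hm05} for three. For $\Theta=1$ and general $M$, tight filter banks can be obtained by matrix extension with symmetry \cite{hz10}. The case $M=2$ with signs $(1,-1)$ is \cite[Theorem~1.3]{dhl}.

\subsection{Paper structure}

Section~\ref{sec:ex} explains the conditions and gives examples. Section~\ref{sec:fac} proves the factorization theorems, and Section~\ref{sec:qtf} proves Theorem~\ref{thm:qtf}.

We first find a rational factor by a theorem of Witt and then remove its poles. Hanselka and Sinn \cite{hs19} used this route for positive semidefinite matrix polynomials without symmetry. The analogue of item (3), and the fact that one extra column removes it, appear in their work; for the latter see also \cite{bpsv19}. We also use Kneser's neighboring lattices \cite{kne57} and reduced bases as in the Birkhoff factorization. The main technical step, Theorem~\ref{thm:basis}, is a version with symmetry and length bounds of Harder's theorem on unimodular forms over a polynomial ring (see \cite[Chapter~VII]{lam06}).

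\section{Motivation and Examples}\label{sec:ex}

\subsection{The role of the real axis}

Let $\pU$ have type $(\alpha,\beta)$. By \eqref{type}, its minors have symmetry, and $\pU^\star$ has type $(\beta,\alpha)$, as does $\pU^{-1}$ if it exists. The product of $\pU$ with a matrix of type $(\beta,\gamma)$ has type $(\alpha,\gamma)$. We write $X^*$ for the conjugate transpose of a constant matrix $X$.

The numbers $\nu_\pm$ are lower semicontinuous. Hence the maxima defining $\mu_\pm$ do not change if finitely many points are omitted.

\begin{lemma}\label{lem:nec}
If $\pU$ is a matrix over $K$ of type $(\alpha,\beta)$ and $x\in\R\setminus\{0\}$ is not a pole of $\pU$, then
\begin{equation}\label{real}
\pU^\star(x)\pD_\alpha(x)=\pD_\beta(x)\pU(x)^*.
\end{equation}
In particular, $\pH(x)$ is Hermitian. If $\pA=\pU J\pU^\star$ for such a rational $\pU$, then items (1), (2a) and (2) hold.
\end{lemma}

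\begin{proof}
We have $\pU^\star(x)=\pU(x^{-1})^*$, so \eqref{real} follows from \eqref{type}. For $\pU=\pA$ it says that $\pH(x)=\pH(x)^*$. If $\pA=\pU J\pU^\star$, then away from the poles
\[
\pA(z)=\pU(z)J\pU(z)^*\quad(z\in\T),\qquad \pH(x)=\pU(x)J\pD_\beta(x)\pU(x)^*\quad(x\in\R\setminus\{0\}).
\]
Since $TYT^*\preceq Y$ for every $T$, items (1) and (2a) follow. The inertia of $J\pD_\beta(x)$ is constant on each half-line, so (2a) implies (2).
\end{proof}

To compare with \cite[Theorem~1.1]{dhl}, take $n=r=2$ and $J=\DG(1,-1)$. Items (1) and (2) say that, outside a finite set, $\pA$ is indefinite on $\T$ and $\pH$ has constant inertia on each half-line. The condition $\det\pA=-\pd\pd^\star$ of \cite{dhl} fixes the signs of the determinants. Where $\det\pH>0$, one must also exclude a jump between positive and negative definite. Such a jump occurs at $x\ne\pm1$ exactly when the greatest common divisor of the entries has a zero of odd order there. This is what the difference of squares condition of \cite{dhl} excludes.

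\subsection{Illustrative examples}

In the first three examples all $\alpha_j$ equal $1$.

\begin{exmp}
The matrix $\pA=(3-z-z^{-1})I_n$ is positive definite on $\T$, so it has a square factor without symmetry. But $\pH(1)>0$ and $\pH(3)<0$. A factor with compatible symmetry therefore needs $2n$ columns, and $[I_n,(1-z)I_n]$ is one. Thus the bound in \eqref{min} is attained.
\end{exmp}

\begin{exmp}
The polynomial $\pA=z^2+3+z^{-2}$ has the complex symmetric factor $z+i+z^{-1}$. Its zeros are simple, so item (3) fails for $m=1$, and a real factor needs two columns.

For $\pA=1$, $J=\DG(1,-1)$ and $\beta=(-1,-1)$, items (1), (2a) and (3) hold. Yet every $\pU$ of this type vanishes at $z=1$. So item (2b) cannot be dropped.
\end{exmp}

\begin{exmp}
Laurent polynomials of the same type have supports with the same center. Hence the length of their sum is at most the largest of their lengths. It follows that $\len\pA\le2\len\pU$ in \eqref{fac}. The bound $\lceil\frac12\len\pA\rceil$ is therefore optimal for \emph{every} $\pA$ to which it applies.

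For the indefinite case, let $k\ge1$ and
\[
\pA=\begin{bmatrix}0&1\\1&z^k+z^{-k}\end{bmatrix},\qquad J=\DG(1,-1).
\]
Since $\det\pA=-1$, a factor $\pU$ exists by Theorem~\ref{thm:main}, and for any factor $\det\pU$ is a monomial. As $\pA_{1,1}=0$, we have $\pU_{1,2}\ne0$. The $(2,1)$-entry of $\pA\adj(\pU^\star)=\det(\pU^\star)\pU J$ gives
\[
(z^k+z^{-k})\pU_{1,2}^\star=\pU_{2,2}^\star-\det(\pU^\star)\pU_{2,1}.
\]
All three terms have type $\beta_2$. Thus $\len\pU\ge2k=\len\pA$.
\end{exmp}

\begin{exmp}
Let $M=2$, $\Theta=1$ and $n_b=1$. Put $S=(2-z-z^{-1})/4$ and $P=S(1-S)$, and consider the five-tap filters $\pa=1-S+tP$ with $t\in\R$. Then
\[
\det\cM=2P(1-t-t^2P),\qquad P=(2-z^2-z^{-2})/16.
\]
This has the form $\pm\pd(z^2)\pd^\star(z^2)$ with $\pd$ having symmetry exactly when, as a polynomial in $P$, it has no simple zero other than $0$ and $1/4$. So two high-pass filters suffice only for $t\in\{0,1,-2\pm2\sqrt2\}$. For every other $t$ the minimum is three. A direct calculation shows that it is attained by
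\[
\pb_1=\sqrt2\,zS,\qquad \pb_2=\tfrac14\sqrt{2|1-t|}\,(z^2-1),\qquad \pb_3=1-\pa,
\]
with signs $1$, $\operatorname{sign}(1-t)$ and $-1$.
\end{exmp}

\section{Factorization with Symmetry for Matrices of Any Size}\label{sec:fac}

\subsection{Factorization by rational functions}\label{sub:rat}

Put $y:=z+z^{-1}$. The elements of $K$ of type $1$ form the field $\F(y)$, on which $\star$ conjugates coefficients. Define $\pg_\tau$ by the table
\[
\begin{array}{c|cccc}
\tau&z^{2k}&z^{2k+1}&-z^{2k+1}&-z^{2k}\\ \hline
\pg_\tau&z^k&z^k(1+z)&z^k(1-z)&z^k(z-z^{-1})\\
\pg_\tau\pg_\tau^\star&1&2+y&2-y&4-y^2
\end{array}
\]
The elements of type $\tau$ are those of $\pg_\tau\F(y)$. With $\pG_\alpha:=\DG(\pg_{\alpha_1},\dots,\pg_{\alpha_n})$, the matrices
\[
\tilde\pA:=\pG_\alpha^{-1}\pA\pG_\alpha^{-\star},\qquad \tilde J:=\pG_\beta^{-1}J\pG_\beta^{-\star}
\]
are Hermitian over $\F(y)$. Diagonalizing by congruence, write
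\begin{equation}\label{diag}
\tilde\pA=T\DG(f_1,\dots,f_r)T^\star,\qquad 0\ne f_j=\overline{f_j}\in\F(y),
\end{equation}
where $T$ is an $n\times r$ matrix over $\F(y)$ of rank $r$.

We use Witt's local--global principle (\cite{witt37}; see \cite[Theorem~3.4.11]{pd01}).

\begin{theorem}[Witt]\label{thm:witt}
A nondegenerate quadratic form over $\R(y)$ of dimension at least three that is indefinite at all but finitely many real $y$ has a nontrivial zero.
\end{theorem}

\begin{prop}\label{prop:rat}
If items (1), (2a) and (3) hold, then $\pA=\pU_0J\pU_0^\star$ for a matrix $\pU_0$ over $K$ of type $(\alpha,\beta)$ whose row space is nondegenerate for the form $uJv^\star$.
\end{prop}

\begin{proof}
Every real $y\ne\pm2$ equals $z+z^{-1}$ with $z\in\T$ or $z\in\R$. In the first case $\tilde\pA(y)$ and $\tilde J(y)$ are congruent to $\pA(z)$ and $J$. In the second case they are congruent to $\pH(z)$ and $J\pD_\beta(z)$, by \eqref{real} applied to $\pG_\alpha$ and $\pG_\beta$. Hence
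\begin{equation}\label{ae}
\DG(f_1,\dots,f_r)(y)\preceq\tilde J(y)
\end{equation}
for all but finitely many real $y$. In particular $r\le m$.

We construct rows $u_1,\dots,u_r\in\F(y)^m$, orthogonal for $\tilde J$, with $u_i\tilde Ju_i^\star=f_i$. Given $u_1,\dots,u_{i-1}$, diagonalize the form on their orthogonal complement as $\DG(h_i,\dots,h_m)$. By \eqref{ae}, for all but finitely many real $y$, one of $h_i(y),\dots,h_m(y)$ has the sign of $f_i(y)$. So
\[
q:=\DG(h_i,\dots,h_m,-f_i)
\]
is indefinite at these points. As a quadratic form over $\R(y)$, it has dimension $m-i+2$ if $\F=\R$, and twice that if $\F=\C$. By Theorem~\ref{thm:witt}, it has a nontrivial zero unless $\F=\R$ and $i=r=m$.

In that case, modulo nonzero squares in $\R(y)$, we have $f_mh_m\equiv f_1\cdots f_m\det\tilde J$. By \eqref{diag}, $f_1\cdots f_m$ is equivalent to every nonzero principal $r\times r$ minor of $\tilde\pA$. Item (3) and the table show that $f_mh_m$ is a square times one of $\pm1$, $\pm(2+y)$, $\pm(2-y)$, $\pm(4-y^2)$. Since $f_mh_m>0$ outside a finite subset of $\R$, it is a square. So $q$ again has a nontrivial zero.

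If the last coordinate of this zero is nonzero, dividing by it gives $u_i$. Otherwise the orthogonal complement contains a hyperbolic plane, which represents every element of $\R(y)$, and $u_i$ again exists.

Let $Y$ have rows $u_1,\dots,u_r$, and put $\pU_0:=\pG_\alpha TY\pG_\beta^{-1}$. It has type $(\alpha,\beta)$ and satisfies $\pA=\pU_0J\pU_0^\star$. Its row space has the orthogonal basis $u_i\pG_\beta^{-1}$, on which the form takes the values $f_i\neq0$.
\end{proof}

\subsection{Lattices and degree functions}\label{sub:lat}

In this subsection and the next, $\F$ may be any subfield of $\C$ closed under conjugation.

A \emph{space with symmetry} is a finite-dimensional $K$-vector space $V$ with a nondegenerate form $\la\cdot,\cdot\ra$, linear in the first variable, and an additive involution $\sigma$, such that
\[
\la v,u\ra=\la u,v\ra^\star,\qquad \sigma(pv)=p(z^{-1})\sigma v,\qquad \la\sigma u,\sigma v\ra(z)=\la u,v\ra(z^{-1})
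\]
for $p\in K$ and $u,v\in V$. A vector $v$ has \emph{type} $\tau$ if $v=\tau\sigma v$. If $u$ and $v$ have types $\tau$ and $\tau'$, then $\la u,v\ra$ has type $\tau/\tau'$. The main example is
\begin{equation}\label{std}
V=K^{1\times m},\qquad\la u,v\ra=uJv^\star,\qquad(\sigma v)(z)=v(z^{-1})\pD_\beta(z)^{-1}.
\end{equation}
Here a matrix has type $(\alpha,\beta)$ exactly when its $j$-th row has type $\alpha_j$ for each $j$.

A \emph{lattice} is the $R$-span of a basis of $V$. For a submodule $L$, put $L^\#:=\{v\in V:\la v,L\ra\subseteq R\}$. If $L$ is a lattice, then $L^\#$ is spanned by the dual basis, and $L^{\#\#}=L$. We call $L$ \emph{self-dual} if $L^\#=L$ and \emph{invariant} if $\sigma L=L$. In \eqref{std}, $R^{1\times m}$ is an invariant self-dual lattice.

\begin{lemma}\label{lem:nb}
Let $N$ be an invariant self-dual lattice, and let $L$ be a finitely generated invariant $R$-submodule of $V$ with $\la L,L\ra\subseteq R$. Then $\Lambda:=L+(N\cap L^\#)$ is an invariant self-dual lattice.
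\end{lemma}

\begin{proof}
Invariance is clear. Since $R$ is a principal ideal domain, $N+L$, its dual $N\cap L^\#$, and $\Lambda$ are lattices. Using $L\subseteq L^\#$, we get
\[
\Lambda^\#=L^\#\cap(N+L)=L+(N\cap L^\#)=\Lambda.\qedhere
\]
\end{proof}

To control lengths we use a second form, $[u,v]:=\la u,\sigma v\ra$. It is nondegenerate and linear in $u$, and $[v,u]=\overline{[u,v]}$. Extend $\deg$ and $\ldeg$ to $K$ by additivity on products. A basis $e_1,\dots,e_m$ of $V$ with weights $\rho_1,\dots,\rho_m\in\Q$ defines a degree function
\[
\deg\sum_kp_ke_k:=\max_k(\deg p_k+\rho_k),\qquad p_k\in K.
\]
Call the weighted basis \emph{balanced} if its Gram matrix $G=([e_j,e_k])$ satisfies
\[
\deg G_{j,k}\le\rho_j+\rho_k,\qquad\deg\det G=2(\rho_1+\dots+\rho_m).
\]
Then $\deg[v,u]\le\deg v+\deg u$, and Cramer's rule gives $\deg(G^{-1})_{j,k}\le-\rho_j-\rho_k$. The coordinate row of $v$ is $([v,e_k])_kG^{-1}$, so
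\begin{equation}\label{dual}
\deg v=\max_k\big(\deg[v,e_k]-\rho_k\big)=\max_{u\ne0}\big(\deg[v,u]-\deg u\big).
\end{equation}
These notions, and the next lemma, involve only the form $[\cdot,\cdot]$. They therefore apply to every subspace on which it is nondegenerate.

\begin{lemma}\label{lem:deg}
Suppose $v_1,\dots,v_n$ span a subspace of $V$ that is nondegenerate for $[\cdot,\cdot]$, and $\deg[v_j,v_k]\le t_j+t_k$ for all $j,k$, where $t_j\in\Q$. Then $V$ has a balanced basis for which $\deg v_j\le t_j$ for all $j$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If all $v_j=0$, take an orthogonal basis with weights $\rho_k=\frac12\deg[e_k,e_k]$.

Otherwise some $[v_j,v_k]$ is nonzero. Lower all $t_j$ by a common amount until one of the inequalities is an equality. If equality holds for a pair $(j,j)$, let $I=\{j\}$. If not, let $I=\{j,k\}$ for a pair with equality. In both cases $(v_i)_{i\in I}$, with weights $t_i$, is a balanced basis of its span $V_I$.

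Write $v_j=v_j'+v_j''$ with $v_j'\in V_I$ and $v_j''\in V_I^\perp$. Since $[v_j',v_i]=[v_j,v_i]$ for $i\in I$, \eqref{dual} gives $\deg v_j'\le t_j$. Hence $[v_j'',v_k'']=[v_j,v_k]-[v_j',v_k']$ has degree at most $t_j+t_k$. The $v_j''$ span the orthogonal complement of $V_I$ in the span of the $v_j$, which is nondegenerate. Apply the induction hypothesis in $V_I^\perp$ and join the two bases.
\end{proof}

\subsection{Short orthogonal bases with symmetry}

\begin{theorem}\label{thm:basis}
Let $\Lambda$ be an invariant self-dual lattice in an $m$-dimensional space with symmetry. Let $v_1,\dots,v_n\in\Lambda$ have types $\alpha_1,\dots,\alpha_n$ and span a nondegenerate subspace. Put $\pA:=(\la v_j,v_k\ra)$. Let $d_j\ge0$ be rational numbers with $\len\pA_{j,k}\le d_j+d_k$, and put $d:=\max_jd_j$.

Then $\Lambda$ has an orthogonal basis $w_1,\dots,w_m$ such that each $w_k$ has a type $\beta_k$ and each $\kappa_k:=\la w_k,w_k\ra$ is a nonzero constant in $\F\cap\R$. Moreover,
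\[
\pA=\pU\DG(\kappa_1,\dots,\kappa_m)\pU^\star
\]
for a matrix $\pU$ over $R$ of type $(\alpha,\beta)$ with $\len\pU_{j,k}\le d_j+d+\frac12$. If all $\kappa_k$ have the same sign, then $\len\pU_{j,k}\le d_j+\frac12$.
\end{theorem}

\begin{proof}
\emph{Step 1: lengths of vectors.} Write $\alpha_j=\pm z^{c_j}$. The polynomial $[v_j,v_k]=\alpha_k\pA_{j,k}$ has degree $\frac12(c_j+c_k+\len\pA_{j,k})$. The span of the $v_j$ is invariant, so it is also nondegenerate for $[\cdot,\cdot]$. Apply Lemma~\ref{lem:deg} with $t_j=\frac12(c_j+d_j)$, and define
\[
\ldeg v:=-\deg\sigma v,\qquad\len v:=\deg v-\ldeg v.
\]
The length of a nonzero vector may be negative. We have $\len v_j=2\deg v_j-c_j\le d_j$. By \eqref{dual},
\begin{equation}\label{dual2}
\deg v=\max_{u\ne0}\big(\deg\la v,u\ra+\ldeg u\big).
\end{equation}
Applying this to $v$ and to $\sigma v$ gives
\begin{equation}\label{supp}
\deg\la v,u\ra\le\deg v-\ldeg u,\qquad\ldeg\la v,u\ra\ge\ldeg v-\deg u.
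\end{equation}
In particular, $\len\la v,u\ra\le\len v+\len u$.

\smallskip
\emph{Step 2: reduced bases.} Call a basis $B=(b_1,\dots,b_m)$ of $\Lambda$ \emph{reduced} if
\begin{equation}\label{red}
\deg\sum_ip_ib_i=\max_i\deg(p_ib_i),\qquad\ldeg\sum_ip_ib_i=\min_i\ldeg(p_ib_i)
\end{equation}
for all $p_i\in R$, or equivalently for all $p_i\in K$.

For any basis of $\Lambda$ there is a permutation $\pi$ with $\la b_i,b_{\pi(i)}\ra\in R\setminus\{0\}$ for all $i$. By \eqref{supp}, $\sum_i\len b_i\ge0$. All lengths have a common denominator, so some basis minimizes this sum. We claim that it is reduced.

Suppose the first identity in \eqref{red} fails for some $p_i\in R$. Let $I$ be the set of indices attaining the maximum $t$, and let $q_i$ be the leading term of $p_i$. Then $b:=\sum_{i\in I}q_ib_i$ has degree less than $t$. Choose $i\in I$ with $\ldeg(q_ib_i)$ least. Then $\len b<\len b_i$. Since $q_i$ is a unit, replacing $b_i$ by $b$ gives a basis with a smaller sum, a contradiction. The second identity follows by applying the first to $\sigma B$, which is also minimizing.

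Let $B$ be reduced, and let $B'=(b_i')$ be its dual basis for $\la\cdot,\cdot\ra$. This is a basis of $\Lambda^\#=\Lambda$. From \eqref{dual2} and \eqref{red}, applied to $B$ and to $\sigma B$, we obtain
\[
\deg\sum_ip_ib_i'=\max_i(\deg p_i+\ldeg b_i),\qquad
\ldeg\sum_ip_ib_i'=\min_i(\ldeg p_i+\deg b_i).
\]
Thus $B'$ is reduced and $\len b_i'=-\len b_i$.

\smallskip
\emph{Step 3: an invariant splitting.} Let $F_\ell$ and $F_{<\ell}$ be the submodules generated by the vectors of $\Lambda$ of length at most $\ell$ and less than $\ell$, respectively. By \eqref{red}, for every reduced basis they are spanned by the basis vectors of those lengths.

For a reduced basis $B$, define the $R$-linear map $X_B$ on $\Lambda$ by $X_Bb_i:=(\len b_i)b_i$. Then $X=X_B$ satisfies
\begin{equation}\label{X}
\deg Xv\le\deg v,\qquad\ldeg Xv\ge\ldeg v,\qquad(X-\ell)F_\ell\subseteq F_{<\ell}
\end{equation}
for all $v\in\Lambda$ and $\ell\in\Q$. These properties pass to the average
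\[
X:=\tfrac14\big(X_B+X_{B'}+X_{\sigma B}+X_{\sigma B'}\big).
\]
We have $X_{\sigma B}=\sigma X_B\sigma$, and $-X_{B'}$ is the adjoint of $X_B$. Also $\sigma B'$ is dual to $\sigma B$. Therefore
\[
X\sigma=\sigma X,\qquad\la Xu,v\ra=-\la u,Xv\ra.
\]

Put $\ell_i:=\len b_i$. By \eqref{X}, the product of $X-\ell$ over the distinct values $\ell$ of the $\ell_i$ is zero. So $\Lambda$ is the direct sum of the invariant submodules $\Lambda(\ell):=\ker(X-\ell)$, and
\begin{equation}\label{orth}
\la\Lambda(\ell),\Lambda(\ell')\ra=0\quad\text{unless }\ell+\ell'=0.
\end{equation}
The projection $\pi_\ell$ onto $\Lambda(\ell)$ is a polynomial in $X$ with rational coefficients. Hence it neither raises $\deg$ nor lowers $\ldeg$. Since $\pi_{\ell_i}b_i-b_i\in F_{<\ell_i}$, the vectors $\pi_{\ell_i}b_i$ form a basis of $\Lambda$, and $F_\ell=\bigoplus_{\ell'\le\ell}\Lambda(\ell')$.

\smallskip
\emph{Step 4: the orthogonal basis.} For $\ell,t\in\Q$ consider the $\F$-vector space
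\[
W(\ell,t):=\{v\in\Lambda(\ell):\ldeg v\ge t-\ell/2,\ \deg v\le t+\ell/2\}.
\]
We have $zW(\ell,t)=W(\ell,t+1)$ and $\sigma W(\ell,t)=W(\ell,-t)$. Each $\pi_{\ell_i}b_i$ lies in one of these spaces. So those with $-\frac14\le t<\frac34$ generate $\Lambda$.

Let $u\in W(\ell,t)$ and $v\in W(-\ell,t')$. By \eqref{supp}, the Laurent polynomial $\la u,v\ra$ can only contain the exponent $t-t'$. For $t,t'\in[-\frac14,\frac34)$ it is therefore constant, and it is zero unless $t=t'$. For $\lambda\ge0$ define
\[
W_{\lambda,0}:=\sum_{|\ell|=\lambda,\ |t|\le1/4}W(\ell,t),\qquad
W_{\lambda,1}:=\sum_{|\ell|=\lambda,\ |t-1/2|<1/4}W(\ell,t).
\]
These spaces are finite-dimensional by \eqref{red}, and only finitely many are nonzero. They are pairwise orthogonal, and the form takes values in $\F$ on each. It is nondegenerate on each, because a vector in the radical is orthogonal to all of $\Lambda$. Every vector of $W_{\lambda,i}$ has length at most $\lambda+\frac12$.

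The map $z^i\sigma$ is an $\F$-linear isometric involution of $W_{\lambda,i}$. Its two eigenspaces are orthogonal and consist of vectors of types $z^i$ and $-z^i$. Choose an orthogonal basis of every eigenspace. The union of these bases generates $\Lambda$ and is linearly independent over $K$. It is the required basis $w_1,\dots,w_m$. Define $\lambda_k$ by $w_k\in W_{\lambda_k,0}\cup W_{\lambda_k,1}$.

\smallskip
\emph{Step 5: the factor.} Since $v_j\in F_d$, we can write $v_j=v_j'+v_j''$ with
\[
v_j'\in\bigoplus_{|\ell|\le d}\Lambda(\ell),\qquad v_j''\in\bigoplus_{\ell<-d}\Lambda(\ell).
\]
By \eqref{orth}, $v_j''$ is orthogonal to $F_d$. So the $v_j'$ also have Gram matrix $\pA$. Their coordinates in the basis $(w_k)$ are
\[
\pU_{j,k}=\kappa_k^{-1}\la v_j,w_k\ra\quad\text{if }\lambda_k\le d,\qquad \pU_{j,k}=0\quad\text{if }\lambda_k>d.
\]
This gives the factorization, and $\pU_{j,k}$ has type $\alpha_j/\beta_k$. For a nonzero entry, \eqref{supp} yields
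\[
\len\pU_{j,k}\le d_j+\lambda_k+\tfrac12\le d_j+d+\tfrac12.
\]
If all $\kappa_k$ have the same sign, evaluation on $\T$ shows that $\la v,v\ra\ne0$ for $v\ne0$. By \eqref{orth}, $\Lambda(\ell)=0$ for $\ell\ne0$, so all $\lambda_k=0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:types}}

We return to $\F\in\{\R,\C\}$. In Theorem~\ref{thm:basis} we may then rescale so that $\kappa_k=\pm1$.

Suppose the space \eqref{std} has an orthogonal basis with types $\beta'$ and Gram matrix $J'=\DG(\eps_1',\dots,\eps_m')$, where $\eps_k'=\pm1$. Apply Lemma~\ref{lem:nec} with $\pA=J'$ and with the basis vectors as the rows of $\pU$. As $J$ and $J'$ are nonsingular of the same size, we find
\begin{equation}\label{same}
\nu_\pm(J')=\nu_\pm(J),\qquad\nu_\pm(J'\pD_{\beta'}(\zeta))=\nu_\pm(J\pD_\beta(\zeta))\quad(\zeta=\pm1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
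Items (1) and (2) are necessary by Lemma~\ref{lem:nec}. If $m=r$, every principal $r\times r$ minor of $\pA$ is $\pm\pd\pd^\star$, where $\pd$ is a minor of $\pU$. One of them is nonzero by \eqref{diag}. So item (3) is necessary.

Conversely, assume (1)--(3). As $\tau$ runs through $1,-1,z,-z$, the pair $(\tau(1),\tau(-1))$ takes all four values in $\{\pm1\}^2$. The diagonal signs of $J\pD_\beta(x)$ can therefore be chosen freely and independently on the two half-lines. By (2), we can choose $\beta$ so that (2a) holds.

Let $v_1,\dots,v_n$ be the rows of the matrix $\pU_0$ in Proposition~\ref{prop:rat}, viewed in the space \eqref{std}. Lemma~\ref{lem:nb}, with $N=R^{1\times m}$ and $L=\sum_jRv_j$, gives an invariant self-dual lattice containing them. Apply Theorem~\ref{thm:basis} with all $d_j=\frac12\len\pA$. We obtain $\pA=\pU J'\pU^\star$ with $\pU$ of some type $(\alpha,\beta')$. By \eqref{same}, we may permute the columns so that $J'=J$. The length bounds follow because lengths of nonzero Laurent polynomials are integers.
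\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
For necessity, only (2b) remains. By \eqref{type}, $\pU_{j,k}(\zeta)=0$ when $\alpha_j(\zeta)\ne\beta_k(\zeta)$. So the left side of (2b) has the form $TYT^*$, where $Y$ is the right side and $T$ is a submatrix of $\pU(\zeta)$.

For sufficiency, Proposition~\ref{prop:rat} and Lemma~\ref{lem:nb} again give vectors $v_j$ of types $\alpha_j$ in \eqref{std} with Gram matrix $\pA$, and an invariant self-dual lattice $\Lambda$ containing them. Put $N:=R^{1\times m}$. We modify $\Lambda$ until it has an orthogonal basis with the prescribed signs and types.

\smallskip
\emph{Step 1: invariants at $\pm1$.} For $\zeta=\pm1$, the $\F$-space $\Lambda/(z-\zeta)\Lambda$ carries the nondegenerate Hermitian form $\la\cdot,\cdot\ra(\zeta)$. The map $\sigma$ induces an isometric involution on it. Let $E_\zeta^\eta(\Lambda)$ be the eigenspace for $\eta=\pm1$.

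Take a basis of $\Lambda$ from Theorem~\ref{thm:basis}, with signs $\eps_k'$ and types $\beta_k'$. Then $\nu_\eps(E_\zeta^\eta(\Lambda))$ counts the $k$ with $\eps_k'=\eps$ and $\beta_k'(\zeta)=\eta$. By \eqref{same}, the sum of these numbers with $\eps$ fixed, and their sum with $\eps\eta$ fixed, are the same for $\Lambda$ and $N$. So there is an integer $k_\zeta$ with
\begin{equation}\label{kz}
\nu_\eps(E_\zeta^\eta(\Lambda))=\nu_\eps(E_\zeta^\eta(N))+\eta k_\zeta\qquad(\eps,\eta=\pm1).
\end{equation}

\smallskip
\emph{Step 2: making $k_\zeta=0$.} Suppose $\eta k_\zeta>0$. Let $Z\subseteq E_\zeta^\eta(\Lambda)$ be spanned by the classes of those $v_j$ with $\alpha_j(\zeta)=\eta$. The classes of the other $v_j$ lie in $E_\zeta^{-\eta}(\Lambda)$. By (2b) and \eqref{kz},
\[
\nu_\eps(Z)\le\nu_\eps(E_\zeta^\eta(N))<\nu_\eps(E_\zeta^\eta(\Lambda))\qquad(\eps=\pm1).
\]
Hence $E_\zeta^\eta(\Lambda)$ contains a nonzero isotropic vector $\hat e$ orthogonal to $Z$. Indeed, if $Z$ is degenerate, take $\hat e$ in its radical. Otherwise the orthogonal complement of $Z$ is indefinite.

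Lift $\hat e$ to $\Lambda$ and apply $\frac12(1+\eta\sigma)$, to obtain a lift $e$ with $\sigma e=\eta e$. The polynomial $\la e,e\ra$ has type $1$ and vanishes at $\zeta$. It is thus divisible by $y-2\zeta=z^{-1}(z-\zeta)^2$. So $e':=e/(z-\zeta)$ satisfies
\[
\la e',e'\ra\in R,\qquad\sigma e'=-\eta\zeta z\,e'.
\]
Lemma~\ref{lem:nb} shows that
\[
\Lambda':=Re'+\Lambda_0,\qquad\text{where }\Lambda_0:=\{v\in\Lambda:\la v,e\ra(\zeta)=0\},
\]
is an invariant self-dual lattice. It contains every $v_j$.

The class of $e'$ lies in $E_\zeta^{-\eta}(\Lambda')$. Hence $\{v\in\Lambda_0:\sigma v=\eta v\}$ maps onto $E_\zeta^\eta(\Lambda')$. The same space maps onto the orthogonal complement of $\hat e$ in $E_\zeta^\eta(\Lambda)$. Both maps preserve $\la\cdot,\cdot\ra(\zeta)$, so
\[
\nu_\eps(E_\zeta^\eta(\Lambda'))=\nu_\eps(E_\zeta^\eta(\Lambda))-1\qquad(\eps=\pm1).
\]
Thus passing to $\Lambda'$ lowers $|k_\zeta|$ by one.

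Both $\Lambda/\Lambda_0$ and $\Lambda'/\Lambda_0$ are annihilated by $z-\zeta$. The inclusions of $\Lambda_0$ therefore induce isomorphisms modulo $z+\zeta$, and $k_{-\zeta}$ is unchanged. After finitely many steps, $k_1=k_{-1}=0$.

\smallskip
\emph{Step 3: matching the types.} Take a basis $(w_k)$ of the resulting lattice from Theorem~\ref{thm:basis}. Multiplying a vector by $z$ multiplies its type by $z^2$, so types only matter modulo even powers of $z$.

Fix a sign $\eps$. For $\tau\in\{1,-1,z,-z\}$, let $n_\tau$ be the number of basis vectors of sign $\eps$ and type $\tau$, minus the prescribed number. From $k_1=k_{-1}=0$ we get
\[
n_1=n_{-1}=-n_z=-n_{-z}.
\]
If $w$ and $w'$ are basis vectors of sign $\eps$ and types $\tau$ and $-\tau$, we may replace them by
\[
\tfrac{1+z}2\,w+\tfrac{1-z}2\,w',\qquad\tfrac{1-z}2\,w+\tfrac{1+z}2\,w'.
\]
This change has determinant $z$, preserves the Gram matrix, and gives vectors of types $z\tau$ and $-z\tau$. It exchanges the pairs of types $\{1,-1\}$ and $\{z,-z\}$. So we can make all $n_\tau=0$, for both signs.

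After reordering and multiplying by powers of $z$, each $w_k$ has sign $\eps_k$ and type $\beta_k$. Then $\pU_{j,k}:=\eps_k\la v_j,w_k\ra$ gives the required factor.
\end{proof}

\subsection{Factorization over subfields}

Let $\F$ be any subfield of $\C$ closed under conjugation. Since $\F$ may lack square roots, we allow $J$ to be any invertible constant diagonal matrix over $\F\cap\R$.

The diagonalization \eqref{diag} is still available. After rescaling the columns of $T$, we may assume that each $f_j$ lies in $\F[y]$ and is not divisible by $p\overline p$ for any nonconstant $p\in\F[y]$. Then $f_j$ is square-free, and each monic irreducible factor $p$ satisfies $\overline p=p$. For such $p$, consider the residue form (cf.\ \cite{mil70})
\[
\partial_p:=\DG\big(f_j/p\bmod p\;:\;p\mid f_j\big).
\]
It is a nondegenerate Hermitian form over the field $\F[y]/(p)$. It is \emph{hyperbolic} if some subspace equals its own orthogonal complement.

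\begin{theorem}\label{thm:field}
Let $\pA=\pA^\star$ be a matrix over $\F[z,z^{-1}]$ of type $(\alpha,\alpha)$ and rank $r\ge1$. Then $\pA=\pU J\pU^\star$ for some such $J$ and some $n\times r$ matrix $\pU$ over $\F[z,z^{-1}]$ of some type $(\alpha,\beta)$ if and only if $\partial_p$ is hyperbolic for every monic irreducible factor $p\ne y\pm2$ of $f_1\cdots f_r$. In this case the length bounds of Theorem~\ref{thm:main} can be achieved, the second one when $J$ is definite.
\end{theorem}

\begin{proof}
Suppose the factorization exists. Then $\DG(f_1,\dots,f_r)$ is congruent over $\F(y)$ to $\tilde J$. For $p\ne y\pm2$, the diagonal entries of $\tilde J$ are units in the local ring $\mathcal O:=\F[y]_{(p)}$. So $\F(y)^r$, with the form $\DG(f_1,\dots,f_r)$, has a self-dual $\mathcal O$-lattice. The proof of Lemma~\ref{lem:nb} gives one, $\Lambda$, containing $L:=\mathcal O^r$. The space $L^\#/L$ with the form $p\la\cdot,\cdot\ra\bmod p$ is $\partial_p$, and $\Lambda/L$ is its own orthogonal complement.

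Conversely, give $V=K^{1\times r}$ the form $\DG(f_1,\dots,f_r)$ and the involution $(\sigma v)(z)=v(z^{-1})$. The rows of $\pG_\alpha T$ span $V$, have types $\alpha_j$, and have Gram matrix $\pA$. By Lemma~\ref{lem:nb} and Theorem~\ref{thm:basis}, it suffices to find one invariant self-dual lattice in $V$.

Let $L:=R^{1\times r}$. With its $K/R$-valued form, $L^\#/L$ is the orthogonal sum over $p$ of the forms $\partial_p$ extended to $R/pR$. Each summand has an invariant submodule equal to its own orthogonal complement. For $p\ne y\pm2$, extend such a subspace of $\partial_p$. For $p=y-2\zeta=z^{-1}(z-\zeta)^2$, take the multiples of $z-\zeta$. The preimage in $L^\#$ of the sum of these submodules is an invariant self-dual lattice.
\end{proof}

\section{Symmetric Quasi-tight Framelets with the Fewest Generators}\label{sec:qtf}

In this section $\F$ is again $\R$ or $\C$.

\subsection{From filter banks to matrix factorizations}

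\begin{lemma}\label{lem:poly}
The matrix $\cN$ in \eqref{defN} is a Hermitian matrix over $R$ of type $(\alpha,\alpha)$. The formula
\begin{equation}\label{bU}
\pb_\ell(z)=\sum_{k=1}^M\pq_k(z)\pU_{k,\ell}(z^M)
\end{equation}
matches the symmetric quasi-tight framelet filter banks having $n_b$ vanishing moments with the factorizations $\cN=\pU\DG(\eps_1,\dots,\eps_s)\pU^\star$ in which $\pU$ is a matrix over $R$ of some type $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Write $\pQ=\mathsf E\mathsf P$, where $\mathsf E:=\DG((1-\omega^jz)^{n_b})_j$ and $\mathsf P:=(\pp_k(\omega^jz))_{j,k}$. The $\pp_k$ arise from $1,z,\dots,z^{M-1}$ by a real orthogonal change of basis, so $\mathsf P\mathsf P^\star=MI_M$. By \eqref{nb}, $\mathsf E^{-1}\cM\mathsf E^{-\star}$ has Laurent polynomial entries. Hence so does the Hermitian matrix $\pQ^{-1}\cM\pQ^{-\star}$.

Replacing $z$ by $\omega z$ applies the same permutation to the rows of $\pQ$ and to the rows and columns of $\cM$. Thus $\pQ^{-1}\cM\pQ^{-\star}$ depends only on $z^M$. If $\F=\R$, conjugating coefficients acts in the same way by the permutation $j\mapsto-j\bmod M$, so $\cN$ is real.

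Let $C$ be the constant matrix whose nonzero entries are $C_{j,-j}=\omega^{jc}$, with indices modulo $M$. The symmetries of $\pa$, $\Theta$ and $\pq_k$ give
\[
\cM(z^{-1})=C\cM(z)C^*,\qquad\pQ(z^{-1})=z^{-c}C\pQ(z)\pD_\alpha(z^M).
\]
Therefore $\cN$ has type $(\alpha,\alpha)$.

The $\pq_k$ form a basis of $(1-z)^{n_b}R$ over $\F[z^M,z^{-M}]$, and a basis of $K$ over $\F(z^M)$. By uniqueness of the expansion \eqref{bU}, $\pb_\ell$ has type $z^c/\beta_\ell(z^M)$ if and only if each $\pU_{k,\ell}$ has type $\alpha_k/\beta_\ell$. Finally, $(\pb_\ell(\omega^jz))_{j,\ell}=\pQ(z)\pU(z^M)$, so \eqref{bank} is equivalent to the factorization of $\cN$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:qtf}}

The matrix $\cM$ is a rank-one perturbation of a nonsingular matrix. So the rank $r$ of $\cN$ is $M-1$ or $M$. Item (i) now follows from Lemma~\ref{lem:poly} and Theorem~\ref{thm:main}, whose conditions always hold with $m_+=m_-=M$.

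For item (ii), note first that
\begin{equation}\label{detN}
\det\cM(z)=M^M(1-z^M)^{n_b}(1-z^{-M})^{n_b}\det\cN(z^M).
\end{equation}
Every filter bank has $s\ge r$. If $s=M$, then $\det\cN=\pm\det\pU\det\pU^\star$, and $\det\pU$ has symmetry. This proves the lower bounds.

For the upper bounds, let $\theta$ have type $\pm z^{c'}$. Define $\pp_1',\dots,\pp_M'$ as we defined the $\pp_k$, with $c-c'$ in place of $c-n_b$. The $M$ filters $M^{-1/2}\theta\pp_k'$ with sign $1$ and the filter $\theta(z^M)\pa(z)$ with sign $-1$ satisfy \eqref{bank}. They have the required types but need not have vanishing moments. Expanding them as in \eqref{bU}, with rational coefficients, gives
\begin{equation}\label{rankone}
\cN=\pB(I_M-\pu\pu^\star)\pB^\star.
\end{equation}
Here $\pB$ is invertible over $K$ and has some type $(\alpha,\beta)$, and $\pu$ is a column over $K$ of some type $(\beta,\beta_0)$. By Lemma~\ref{lem:nec}, applied to $[\pB,\pB\pu]$, items (1) and (2) hold with $(m_+,m_-)=(M,1)$. Item (3) is vacuous because $M+1>r$. So $M+1$ filters suffice.

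Now suppose that we are in one of the first two cases of (ii). Put $\Delta:=1-\pu^\star\pu$. By \eqref{detN} and \eqref{rankone}, $\Delta=\pm\mathsf e\mathsf e^\star$ for some $\mathsf e\in K$ with symmetry, possibly zero. By \eqref{real}, outside a finite set $\Delta$ has constant sign on each of $\T$, $\R_{>0}$ and $\R_{<0}$.

At all but finitely many real points, $\cN\pD_\alpha$ is congruent to $\pD_\beta-\beta_0\pu\pu^*$. Taking the two Schur complements of
\[
\begin{bmatrix}\pD_\beta&\pu\\ \pu^*&\beta_0^{-1}\end{bmatrix}
\]
shows that $\DG(\pD_\beta-\beta_0\pu\pu^*,\beta_0^{-1})$ and $\DG(\pD_\beta,\beta_0^{-1}\Delta)$ are congruent there. The same argument applies to $\cN$ on $\T$, with $I_M$ and $1$ in place of $\pD_\beta$ and $\beta_0$. Thus the inertia is constant on each of the three sets outside finitely many points. Items (1) and (2) therefore hold with $m=r$ and suitable signs.

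It remains to check item (3) when $\F=\R$. If $r=M$, then \eqref{detN} gives $\det\cN=\pm\pd_1\pd_1^\star$ for some $\pd_1\in K$ with symmetry. If $r=M-1$, then $\pu^\star\pu=1$ and $\adj(I_M-\pu\pu^\star)=\pu\pu^\star$. Hence $\adj\cN=\mathsf v\mathsf v^\star$ with $\mathsf v:=\adj(\pB^\star)\pu\ne0$, and the entries of $\mathsf v$ have symmetry. In both cases a nonzero principal $r\times r$ minor equals $\pm\pd_1\pd_1^\star$ with $\pd_1\in K$ having symmetry. As $\pd_1$ is real, this minor is a monomial times $\pd_1^2$, which forces $\pd_1\in R$. So $r$ filters suffice.

A tight filter bank requires $\det\cM\ge0$ on $\T$. Conversely, this inequality gives $1-\pu^\star\pu\ge0$ on $\T$ away from the poles, and hence $\cN\ge0$ on $\T$ by \eqref{rankone}. Item (1) then holds with $J=I_s$ for the minimal $s$, while items (2) and (3) depend only on $s$. This proves item (ii).

For item (iii), the function $|\widehat\phi(\xi)|^{-1}$ is even and real-analytic near $0$, with value $1$ at $0$. So there is a real polynomial $\theta$ in $2-z-z^{-1}$ such that
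\[
\theta(e^{-i\xi})=|\widehat\phi(\xi)|^{-1}+O(|\xi|^{2\sr(\pa)}),\qquad\xi\to0.
\]
Put $\Theta:=\theta\theta^\star$. Since $\widehat\phi(M\xi)=\pa(e^{-i\xi})\widehat\phi(\xi)$, we obtain $\cM_{0,0}(e^{-i\xi})=O(|\xi|^{2\sr(\pa)})$. This is \eqref{nb} with $n_b=\sr(\pa)$. \qed

\begin{thebibliography}{99}

\bibitem{bpsv19}
G.~Blekherman, D.~Plaumann, R.~Sinn and C.~Vinzant, Low-rank sum-of-squares representations on varieties of minimal degree. \emph{Int. Math. Res. Not.} (2019), 33--54.

\bibitem{ch00}
C.~K.~Chui and W.~He, Compactly supported tight frames associated with refinable functions. \emph{Appl. Comput. Harmon. Anal.} \textbf{8} (2000), 293--319.

\bibitem{chs02}
C.~K.~Chui, W.~He and J.~St\"ockler, Compactly supported tight and sibling frames with maximum vanishing moments. \emph{Appl. Comput. Harmon. Anal.} \textbf{13} (2002), 224--262.

\bibitem{dh04}
I.~Daubechies and B.~Han, Pairs of dual wavelet frames from any two refinable functions. \emph{Constr. Approx.} \textbf{20} (2004), 325--352.

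\bibitem{dhrs03}
I.~Daubechies, B.~Han, A.~Ron and Z.~Shen, Framelets: MRA-based constructions of wavelet frames. \emph{Appl. Comput. Harmon. Anal.} \textbf{14} (2003), 1--46.

\bibitem{dh20}
C.~Diao and B.~Han, Generalized matrix spectral factorization and quasi-tight framelets with a minimum number of generators. \emph{Math. Comp.} \textbf{89} (2020), 2867--2911.

\bibitem{dhl}
C.~Diao, B.~Han and R.~Lu, Generalized matrix spectral factorization with symmetry and applications to symmetric quasi-tight framelets. arXiv:2112.01143 (2021).

\bibitem{han13}
B.~Han, Matrix splitting with symmetry and symmetric tight framelet filter banks with two high-pass filters. \emph{Appl. Comput. Harmon. Anal.} \textbf{35} (2013), 200--227.

\bibitem{han14}
B.~Han, Symmetric tight framelet filter banks with three high-pass filters. \emph{Appl. Comput. Harmon. Anal.} \textbf{37} (2014), 140--161.

\bibitem{hm04}
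B.~Han and Q.~Mo, Splitting a matrix of Laurent polynomials with symmetry and its application to symmetric framelet filter banks. \emph{SIAM J. Matrix Anal. Appl.} \textbf{26} (2004), 97--124.

\bibitem{hm05}
B.~Han and Q.~Mo, Symmetric MRA tight wavelet frames with three generators and high vanishing moments. \emph{Appl. Comput. Harmon. Anal.} \textbf{18} (2005), 67--93.

\bibitem{hz10}
B.~Han and X.~Zhuang, Matrix extension with symmetry and its application to symmetric orthonormal multiwavelets. \emph{SIAM J. Math. Anal.} \textbf{42} (2010), 2297--2317.

\bibitem{hs19}
C.~Hanselka and R.~Sinn, Positive semidefinite univariate matrix polynomials. arXiv:1707.08261 (2017).

\bibitem{kne57}
M.~Kneser, Klassenzahlen definiter quadratischer Formen. \emph{Arch. Math.} \textbf{8} (1957), 241--250.

\bibitem{lam06}
T.~Y.~Lam, \emph{Serre's problem on projective modules}. Springer, 2006.

\bibitem{lu}
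R.~Lu, Generalized matrix spectral factorization with symmetry and construction of quasi-tight framelets over algebraic number fields. Preprint.

\bibitem{mil70}
J.~Milnor, Algebraic $K$-theory and quadratic forms. \emph{Invent. Math.} \textbf{9} (1970), 318--344.

\bibitem{mz12}
Q.~Mo and X.~Zhuang, Matrix splitting with symmetry and dyadic framelet filter banks over algebraic number fields. \emph{Linear Algebra Appl.} \textbf{437} (2012), 2650--2679.

\bibitem{pet03}
A.~Petukhov, Symmetric framelets. \emph{Constr. Approx.} \textbf{19} (2003), 309--328.

\bibitem{pd01}
A.~Prestel and C.~N.~Delzell, \emph{Positive polynomials}. Springer, 2001.

\bibitem{witt37}
E.~Witt, Theorie der quadratischen Formen in beliebigen K\"orpern. \emph{J. Reine Angew. Math.} \textbf{176} (1937), 31--44.

\end{thebibliography}
\end{document}
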